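\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\prob}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\textbf{The Speed of Convergence in Markov Chain Games with Incomplete Information}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks how fast the value of a repeated zero-sum game approaches its limit when the players privately observe independent finite Markov chains. We prove that the error is $O(n^{-1/3})$ in the $n$-stage game and $O(\lambda^{1/3})$ in the $\lambda$-discounted game, with no restriction on the chains. The exponent $1/3$ is optimal: we construct a finite game with one informed player whose error has this order up to a logarithmic factor. The rate $n^{-1/2}$ of Aumann and Maschler therefore fails for changing states, even though actions are perfectly observed.
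\end{abstract}

\section{Introduction}

This paper asks how long a zero-sum game with changing private information must last before its value is close to the long-run value. Each player privately observes a finite Markov chain. The two current states determine a matrix game, the players choose actions, and the actions are announced. A player who uses his information today reveals something about his future states.

Renault (2006) and Gensbittel and Renault (2015) proved that the $n$-stage values of these games converge. Estimates of the error are available in two opposite cases. If the states never change, the error is $O(n^{-1/2})$. If only one player is informed and his chain is irreducible and aperiodic, convergence is much faster. A general chain combines the two cases, so one might expect $n^{-1/2}$ to remain the worst rate. We show that the worst exponent is $1/3$.

The reason is an interaction between two kinds of information. Consider a firm whose technology is fixed and whose costs fluctuate. What a rival learns about the technology is permanent, while what he learns about current costs fades. Information that fades is worth only a bounded amount over the whole game. Its shadow price, however, depends on the rival's belief about the permanent component, and a tiny change in that belief can change the price substantially.

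The informed player may therefore collect a bounded windfall whenever the belief about the permanent component moves by some small $\delta$. This belief is a martingale, and can make about $\delta^{-2}$ such moves. The opponent can ignore smaller moves at a cost of order $\delta$ per stage. His total loss is of order $n\delta+\delta^{-2}$, which is of order $n^{2/3}$ for the best $\delta$. We prove that this calculation gives an upper bound in every game, and we construct a game in which the windfalls can be collected at arbitrarily small scales.

\subsection*{Related Literature}

For fixed states, the $O(n^{-1/2})$ bound is due to Aumann and Maschler (1995) when one player is informed, and to Mertens and Zamir (1971) when both are. Zamir (1971) showed that it is sharp. The exponent $1/3$ is known to arise with a fixed state when actions are imperfectly observed (Zamir, 1973; Mertens, 1998). It also arises for bandits with switching costs (Dekel, Ding, Koren, and Peres, 2014). Limited observation is essential in both settings, whereas all actions are public in ours.

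Renault (2006) introduced Markov chain games with one informed player and proved that the uniform value exists. He separated information about the recurrent class from information within the class, and we rely on this distinction. Neyman (2008) gave another proof and established the existence of optimal strategies. Gensbittel and Renault (2015) proved convergence of the $n$-stage values for two independent chains, and Ziliotto (2016) deduced convergence of the discounted values. The limit is hard to compute even with two states (H\"orner, Rosenberg, Solan, and Vieille, 2010).

The closest work is Shaiderman (2025). He bounds the error of the $\lambda$-discounted value by $O(\lambda\ln(1/\lambda))$ when one player is informed and the chain is irreducible and aperiodic. He leaves open the question of rates of convergence in the model of Gensbittel and Renault. We answer this question. We know of no earlier rate for general chains, even with one informed player.

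\medskip
Section~\ref{sec:model} gives the model and the results, and Section~\ref{sec:analysis} derives the results from eight lemmas. Sections~\ref{sec:disc} and~\ref{sec:conc} contain comments. The lemmas are proved in the Appendix.

\section{Model and Main Results}\label{sec:model}

Player 1 maximizes and Player 2 minimizes. They have finite action sets $I,J$ and finite state sets $K,L$.

\medskip\noindent\textbf{Markov Transitions.}
The states $(k_t)_{t\ge1}$ and $(l_t)_{t\ge1}$ are independent Markov chains, with initial laws $p\in\Delta(K)$ and $q\in\Delta(L)$ and transition matrices $M$ and $N$.

\medskip\noindent\textbf{Information and Stage Payoffs.}
At stage $t$, Player 1 observes $k_t$ and Player 2 observes $l_t$. They simultaneously choose $i_t\in I$ and $j_t\in J$, and both actions are announced. The payoff is $g_t=g(k_t,l_t,i_t,j_t)\in[-1,1]$. It is not announced. If $|L|=1$ the game is \emph{one-sided}, and we omit $q$.

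\medskip\noindent\textbf{Game Objective.}
We write $v_n(p,q)$ for the value of the game with payoff $\E[\frac1n\sum_{t\le n}g_t]$. For $\lambda\in(0,1)$, we write $v_\lambda(p,q)$ for the value with payoff $\E[\sum_t\lambda(1-\lambda)^{t-1}g_t]$. Their common limit is denoted $v(p,q)$. Our proof does not assume that it exists.

\medskip\noindent\textbf{Our Contribution.}
The first result bounds the error in every game.

\begin{theorem}\label{th:upper}
There is a constant $C$, depending only on $M$ and $N$, such that for all $p,q,n,\lambda$,
\[
|v_n(p,q)-v(p,q)|\le Cn^{-1/3},\qquad |v_\lambda(p,q)-v(p,q)|\le C\lambda^{1/3}.
\]
If $M$ and $N$ are irreducible and aperiodic, the bounds improve to $C/n$ and $C\lambda$.
\end{theorem}

The second result shows that no larger exponent is possible.

\begin{theorem}\label{th:lower}
There are a one-sided game and a constant $c_0>0$ with the following properties. The chain has $320$ states and five recurrent classes, and $M^3=M^2$. At the uniform prior $p$ we have $v(p)=0$ and, for all large $n$ and all small $\lambda$,
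\[
v_n(p)\ge c_0\,\frac{n^{-1/3}}{(\ln n)^{8/3}},\qquad
v_\lambda(p)\ge c_0\,\frac{\lambda^{1/3}}{(\ln(1/\lambda))^{8/3}}.
\]
\end{theorem}

In the game of Theorem~\ref{th:lower}, Player 1 manages a bounded inventory. At some beliefs about the recurrent class he is paid for slowly emptying it, and at others for slowly filling it. If the belief stays fixed, his total gain is bounded. But the two kinds of beliefs alternate on arbitrarily fine grids. Player 1 reveals nothing about the class until the inventory reaches its bound. He then splits the belief between the two neighboring grid points and trades in the opposite direction.

\medskip\noindent\textbf{Comparison with Existing Literature.}
The last sentence of Theorem~\ref{th:upper} removes the logarithm from the bound of Shaiderman (2025) and extends it to two informed players. When $M$ and $N$ are identity matrices, the classical bound $O(n^{-1/2})$ is better than ours. Theorem~\ref{th:lower} shows that it does not extend to the model of Renault (2006).

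\subsection{Sketch of the Proof}

For Theorem~\ref{th:upper} we construct a reply to a given strategy of Player 2. As in Mertens and Zamir (1971), Player 1 first reveals whatever he can reveal at no long-run cost, and then conceals the rest. As in Rosenberg and Sorin (2001), we work with an accumulation point of $(v_\lambda)$ and with extreme points of its hypograph. The new step is to cut the play into random \emph{spells}, during which Player 2's permanent information moves by at most $\delta$. Within a spell, a linear map turns Player 2's behavior into behavior that reveals no permanent information. Replying to the latter costs $O(\delta)$ per stage and $O(1)$ per spell.

For Theorem~\ref{th:lower} we show that a finite game can force Player 1 to run a program with real-valued registers. The registers are stored in Player 2's belief by means of a one-time pad (Shannon, 1949). We then give a program that implements the inventory problem.

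\section{Analysis}\label{sec:analysis}

\subsection{Permanent and Fading Information}

Measures are row vectors, $|\mu|$ is the mass of $\mu$, and $\|\cdot\|$ is the $\ell^1$ norm. Functions on $\Delta(K)\times\Delta(L)$ are extended to nonnegative measures by homogeneity of degree one in each variable. A \emph{split} of $p$ is a family $\mu=(\mu_i)_{i\in I}$ of nonnegative measures with sum $p$. Splits $\nu=(\nu_j)_{j\in J}$ of $q$ are defined likewise. Put
\[
G(\mu,\nu)=\sum_{k,l,i,j}\mu_i(k)\nu_j(l)g(k,l,i,j),\qquad W_\lambda=v_\lambda/\lambda .
\]

We use the following standard facts (Gensbittel and Renault, 2015, Sections 2 and 3; Mertens, Sorin, and Zamir, 2015). The functions $v_n$ and $v_\lambda$ are concave in $p$, convex in $q$, and $1$-Lipschitz. They satisfy
\begin{equation}\label{eq:rec}
W_\lambda(p,q)=\max_\mu\min_\nu\Big\{G(\mu,\nu)+(1-\lambda)\sum_{i,j}W_\lambda(\mu_iM,\nu_jN)\Big\},
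\end{equation}
and the same formula with $nv_n$ on the left and $(n-1)v_{n-1}$ in place of $(1-\lambda)W_\lambda$. The maximum and minimum commute. Given the actions before stage $t$, the states $k_t$ and $l_t$ are independent, with laws denoted $p_t$ and $q_t$. A strategy of Player 2 determines, as functions of these actions alone, both $q_t$ and a split $\nu$ of $q_t$. Action $j$ then has probability $|\nu_j|$ and leads to $q_{t+1}=\nu_jN/|\nu_j|$. The same holds for Player 1, and the conditional expected stage payoff is $G(\mu,\nu)$. Every rule for choosing splits is implemented by a strategy that depends only on past actions and the player's current state.

Letting either player use a constant action in the recursive formulas, and applying concavity or convexity, gives
\begin{equation}\label{eq:shift}
|W_\lambda(p,q)-W_\lambda(pM,qN)|\le2,\qquad |v_n(p,q)-v_n(pM,qN)|\le 2/n .
\end{equation}

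Let $d$ be a common multiple of the periods of all recurrent classes of $M$ and $N$. The limits $B=\lim_tM^{dt}$ and $B'=\lim_tN^{dt}$ exist, and convergence is geometric.

Until the last paragraph of the proof of Theorem~\ref{th:upper}, assume that all states are recurrent. A \emph{cell} is a cyclic subclass of a recurrent class. The matrix $M$ permutes the cells of $K$. Moreover $\mu B=\sum_E\mu(E)\pi_E$, where $\pi_E$ is the $M^d$-invariant law on the cell $E$, and $BM=MB$, $BM^d=B$. The same holds for $N$ and $B'$. Write $\mu\sim\mu'$ if the two measures give the same mass to every cell. The first lemma says that information within cells has bounded total worth.

\begin{lemma}\label{lem:fade}
There is $\kappa$, depending only on $M$ and $N$, such that for all $\lambda$, all $p\sim p'$, and all $q\sim q'$,
\[
|W_\lambda(p,q)-W_\lambda(p',q')|\le\kappa\big(\|p-p'\|+\|q-q'\|\big).
\]
\end{lemma}

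By the Arzel\`a--Ascoli theorem, $v_\lambda$ converges uniformly along some sequence $\lambda\to0$. Fix such a sequence and call the limit $v$. It is concave in $p$, convex in $q$, and $1$-Lipschitz. By Lemma~\ref{lem:fade} it depends only on the masses of the cells, and by \eqref{eq:shift} it satisfies $v(pM,qN)=v(p,q)$.

Call $p$ \emph{rigid at $q$} if every finitely supported random belief $p'$ with $\E p'\sim p$ and $\E v(p',q)=v(p,q)$ satisfies $p'\sim p$ almost surely.

\begin{lemma}\label{lem:rigid}
For every $(p,q)$ there is a finitely supported random belief $p'$, almost surely rigid at $q$, with $\E p'=p$ and $\E v(p',q)=v(p,q)$.
\end{lemma}

\subsection{Replying Spell by Spell}

Fix $\delta\in(0,1]$, a prior $q$, and a strategy $\tau$ of Player 2. Put $\bar q_t=qB'N^{t-1}$. The first spell consists of the stages $t\le T$, where
\[
T=\inf\{t\ge1:\ q_{t+1}(E)>\bar q_{t+1}(E)+\delta\text{ for some cell }E\subseteq L\}.
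\]
The next lemma is the main step in the proof of Theorem~\ref{th:upper}.

\begin{lemma}\label{lem:spell}
There is $C_1$, depending only on $M$ and $N$, with the following property. If $p$ is rigid at $q$, then Player 1 has a strategy such that, against $\tau$:
\begin{itemize}
\item[(a)] for every $t$, $p_{t+1}\sim pM^t$ almost surely on $\{t\le T\}$;
\item[(b)] for every $m\ge1$, $\ \E\sum_{t\le T\wedge m}\big(g_t-v(p,q)+2|L|\delta\big)\ge-C_1$.
\end{itemize}
\end{lemma}

Applying Lemmas~\ref{lem:rigid} and~\ref{lem:spell} anew after each spell yields a reply for the whole game.

\begin{lemma}\label{lem:reply}
For all $p,q,\tau,\delta$, Player 1 has a strategy such that, against $\tau$ and for every $n$,
\[
\E\sum_{t\le n}g_t\ge n\big(v(p,q)-4|L|\delta\big)-C_1(1+\delta^{-2}).
\]
If $L$ is a single cell, the term $\delta^{-2}$ can be omitted.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
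We have $\sum_t\lambda(1-\lambda)^{t-1}g_t=\sum_n\lambda^2(1-\lambda)^{n-1}\sum_{t\le n}g_t$. Since $\tau$ is arbitrary, Lemma~\ref{lem:reply} gives
\[
v_n\ge v-4|L|\delta-\frac{C_1(1+\delta^{-2})}{n},\qquad
v_\lambda\ge v-4|L|\delta-\lambda C_1(1+\delta^{-2}).
\]
Take $\delta=n^{-1/3}$ in the first inequality and $\delta=\lambda^{1/3}$ in the second. If $L$ is a single cell, omit $\delta^{-2}$ and let $\delta\to0$. Exchanging the players gives the opposite inequalities for the same function $v$. This proves the theorem when all states are recurrent.

In general, \eqref{eq:shift} and the Lipschitz property give, for every $t$,
\[
|v_n(p,q)-v_n(pB,qB')|\le \frac{2dt}{n}+\|pM^{dt}-pB\|+\|qN^{dt}-qB'\|.
\]
For $t$ of order $\ln n$ the right side is $O(\ln(2n)/n)$. The discounted counterpart is $O(\lambda\ln(2/\lambda))$. The laws $pB$ and $qB'$ are carried by the recurrent states, so the general case follows with $v(p,q)=v(pB,qB')$.
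\end{proof}

\subsection{A Program, and a Game that Runs It}

We turn to Theorem~\ref{th:lower}. Let $Z=\{z\in\R_+^4:\|z\|\le1\}$, and let $\Theta$ be its set of five vertices. The recurrent class will be an element $\theta\in\Theta$. We identify a belief about $\theta$ with its mean $z=(s,\alpha,\varphi,w)\in Z$.

\medskip\noindent\textbf{The Program.}
There are six registers, $x=(y,c,m,b,e,\xi)\in\R^6$. Define the penalty
\[
\Pi=\dist(y,[0,1])+(b-\varphi/32)^++(e-\varphi/32)^++(c-\alpha)^+ .
\]
The set $\mathcal A$ of instructions consists of $\mathrm{idle}$, $\mathrm{step}_\epsilon$, and $\mathrm{trade}_\epsilon$, for $\epsilon\in\{0,1\}$. Instruction $a$ has an update $U_a(z,x)$ and a reward $R_a(z,x)$:
\begin{align*}
\mathrm{idle}:\quad&U=x,\qquad R=0;\\[2pt]
\mathrm{step}_\epsilon:\quad&U=\big(\epsilon+(1-2\epsilon)y/2,\ c+\varphi,\ m+c+\varphi/2,\ 2b,\ 2e+2b,\ \xi\big),\\
&R=-2\Pi;\\[2pt]
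\mathrm{trade}_\epsilon:\quad&U=\big(\epsilon,\ -\alpha,\ m,\ w,\ w,\ \xi+(2\epsilon-1)w\big),\\
&R=w-2\Pi-2|y-s|-2|c-\alpha|.
\end{align*}

Here $\xi$ is the inventory and $w$ is the size of a trade. The clock $c$ requires $r=2\alpha/\varphi$ steps between trades. During these steps $y$ must travel from $\epsilon$ to $s$, which is possible only if $2^rs$ is an integer with the parity of $\epsilon$. The remaining registers deter manipulation. The account $m$ makes it costly to randomize the clock, and $b,e$ check that $w$ is small compared with $2^{-r}$.

Player 1 may write any vector $x'$ in place of $U_a(z,x)$, at a cost. His net reward is
\[
F_a(z,x,x')=R_a(z,x)-2\|x'-U_a(z,x)\|.
\]
Each $U_a$ is affine, and each $R_a$ is a minimum of finitely many affine functions. Hence $F_a=\min_{o\in O}f_{a,o}$ for some finite set $O$ and some affine functions $f_{a,o}$ of $(z,x,x')$.

\medskip\noindent\textbf{The Game.}
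Choose a simplex $\mathcal S\subset\R^6$, with vertices $P(1),\dots,P(7)$, whose interior contains $[-1,1]^6$. There is $\rho>0$ such that all barycentric coordinates of all points of $[-1,1]^6$ are at least $\rho$. Put $P(0)=0$, so that $P$ is defined on the cyclic group $\Z_8$. Let $\Phi$ bound every $|f_{a,o}|$ on $Z\times\mathcal S\times\mathcal S$, and let $\Lambda=2\Phi/\rho$.

The state at stage $t$ is $(\theta,\omega_{t-1},\omega_t)\in\Theta\times\Z_8^2$. Here $\theta$ is uniform on $\Theta$, and the \emph{keys} $\omega_0,\omega_1,\dots$ are uniform on $\Z_8$, all independent. This chain has the properties listed in Theorem~\ref{th:lower}.

An action of Player 1 is a pair $(a,u)\in I=\mathcal A\times\Z_8$. An action of Player 2 is a pair $(o,u')\in O^I\times\Z_8$. In state $(\theta,\omega^-,\omega)$ the payoff is
\begin{equation}\label{eq:payoff}
f_{a,o(a,u)}\big(\theta,\,P(u'-\omega^-),\,P(u-\omega)\big)+\Lambda\mathbf 1\{u'=\omega^-\}-\Lambda\mathbf 1\{u=\omega\}.
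\end{equation}
Thus Player 1 writes the new registers by choosing $u$, and Player 2 supplies the old ones by repeating Player 1's previous choice. The bonus $\Lambda$ deters Player 2 from doing anything else. We work with the payoffs \eqref{eq:payoff}. Dividing them by $\Phi+\Lambda$ puts them in $[-1,1]$ and only changes $c_0$.

\subsection{The Long-Run and Finite-Horizon Values of the Game}

A \emph{certificate at $z$} is a concave, $2$-Lipschitz function $h:\R^6\to\R$ such that
\begin{equation}\label{eq:cert}
R_a(z,x)+h(U_a(z,x))\le h(x)\qquad\text{for all }a\in\mathcal A,\ x\in\R^6 .
\end{equation}
It shows that the program yields no long-run gain while $z$ stays fixed.

A \emph{plan} is an adapted process $(z_t,a_t,x_t)_{t\ge1}$ with values in $Z\times\mathcal A\times[-1,1]^6$, defined on a finite filtered probability space. We require that $(z_t)$ be a martingale with mean $(\frac15,\frac15,\frac15,\frac15)$, and that $x_t=U_{a_t}(z_t,x_{t-1})$ for $t\ge2$. The reward of the plan at stage $t\ge2$ is $R_{a_t}(z_t,x_{t-1})$.

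The next two lemmas connect the game to the program.

\begin{lemma}\label{lem:sound}
If there is a certificate at every $z\in Z$, then $v(p)\le0$.
\end{lemma}

\begin{lemma}\label{lem:complete}
For every plan, Player 1 has a strategy such that $\E g_t\ge\E R_{a_t}(z_t,x_{t-1})$ for all $t\ge2$, against every strategy of Player 2.
\end{lemma}

The last two lemmas concern the program alone.

\begin{lemma}\label{lem:cert}
There is a certificate at every $z\in Z$.
\end{lemma}

\begin{lemma}\label{lem:plan}
For every integer $r\ge3$ there is a plan with nonnegative rewards whose expected total reward up to stage $n_r=1+r^2(r+1)^28^r$ is at least $4^r/320$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
By Lemmas~\ref{lem:complete} and~\ref{lem:plan},
\[
nv_n(p)\ge 4^r/320-(\Phi+\Lambda)\qquad\text{for all }n\ge n_r .
\]
Hence $v(p)\ge0$, and Lemmas~\ref{lem:sound} and~\ref{lem:cert} give $v(p)=0$. For large $n$, take the largest $r$ with $n_r\le n$. Then $r\le\ln n$ and $n<n_{r+1}=O(r^48^r)$. So $4^r$ is at least a constant multiple of $n^{2/3}(\ln n)^{-8/3}$, which proves the first bound.

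For $\lambda\le1/2$, use the same plan with $n=\lfloor1/\lambda\rfloor$. Each of the first $n$ stages has weight at least $\lambda/4$, and all expected payoffs after stage 1 are nonnegative. Thus $v_\lambda(p)\ge\lambda(4^r/1280-\Phi-\Lambda)$, which proves the second bound.
\end{proof}

\section{Discussion}\label{sec:disc}

Our bounds determine the exponent, but they differ by the factor $(\ln n)^{8/3}$. We do not know whether some game has an error of order exactly $n^{-1/3}$. In our example, checking the position of the belief on a grid of mesh $2^{-r}$ takes $r$ stages, and protecting the clock costs further powers of $r$.

The example has five recurrent classes. With an irreducible aperiodic chain the error is $O(1/n)$. We do not know the worst exponent for two, three, or four aperiodic classes.

The constant in Theorem~\ref{th:upper} does not depend on the action sets or on $g$. For given chains, the limit value of every game is therefore within $\varepsilon$ of the value of a game with $O(\varepsilon^{-3})$ stages. The reply in Lemma~\ref{lem:reply} depends on the opponent's strategy. With two informed players this cannot be avoided, because the uniform value need not exist (Aumann and Maschler, 1995).

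\section{Conclusion}\label{sec:conc}

Permanent private information alone produces an error of order at most $n^{-1/2}$, and fading information alone an error of order at most $1/n$. Together they can produce an error of order $n^{-1/3}$, up to a logarithmic factor, and nothing larger. The slowdown is not due to slow mixing, since the chain in our example forgets everything but its class in two steps. It arises because the worth of fading information can be extremely sensitive to the belief about the permanent component.

\section{Appendix}

Sections~\ref{app:1}--\ref{app:3} prove the lemmas used for Theorem~\ref{th:upper}. Sections~\ref{app:4}--\ref{app:6} prove those used for Theorem~\ref{th:lower}.

\subsection{Proofs of Lemmas~\ref{lem:fade} and~\ref{lem:rigid}}\label{app:1}

\begin{proof}[Proof of Lemma~\ref{lem:fade}]
Fix $q$ and a strategy $\tau$ of Player 2. Let $f(k)$ be the supremum of $\E\sum_t(1-\lambda)^{t-1}g_t$ against $\tau$ when $k_1=k$. Player 1 observes $k_1$, so his best payoff at the prior $p$ is $\sum_kp(k)f(k)$.

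We couple the true chain with a fictitious one, a device also used by Neyman (2008). Let $k,k'$ lie in the same cell. When $k_1=k$, Player 1 can simulate a copy of the chain that starts at $k'$, moves independently until it meets the true chain, and coincides with it afterwards. The meeting time has finite expectation. If he plays as though the copy were the true chain, his true and fictitious payoffs differ only before the meeting. Hence $|f(k)-f(k')|\le\kappa$ for a constant $\kappa$ depending only on $M$.

If $p\sim p'$, then $p-p'$ has mass zero on every cell, so $|\sum_k(p(k)-p'(k))f(k)|\le\kappa\|p-p'\|$. Taking the infimum over $\tau$ gives the bound in $p$. The bound in $q$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Let $[p]$ be the vector of cell masses of $p$, and write $v(p,q)=\phi([p])$. The function $\phi$ is continuous and concave on a simplex. The point $([p],\phi([p]))$ is the mean of a finitely supported random extreme point $(X,Y)$ of the compact convex set $\{(x,y):-2\le y\le\phi(x)\}$. Since $\E Y\le\E\phi(X)\le\phi([p])=\E Y$, we have $Y=\phi(X)$. For $k$ in a cell $E$, put $p'(k)=p(k)X(E)/p(E)$ if $p(E)>0$, and $p'(k)=0$ otherwise. Then $[p']=X$, $\E p'=p$, and $\E v(p',q)=v(p,q)$. Rigidity follows from the extremality of $(X,\phi(X))$.
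\end{proof}

\subsection{Proof of Lemma~\ref{lem:spell}}\label{app:2}

\noindent\textbf{Step 1: Removing permanent information.}
Call a nonnegative measure $\nu$ on $L$ \emph{$t$-near} if $\nu(E)\le|\nu|(\bar q_t(E)+\delta)$ for every cell $E$. Since $N$ permutes the cells, $\nu$ is $t$-near if and only if $\nu N$ is $(t+1)$-near. Let $D_t$ be the diagonal matrix with entry $\bar q_t(E)/(\bar q_t(E)+\delta)$ at each state of the cell $E$. Define a linear map $A_t$ by
\[
\nu A_t=\nu D_t-\nu D_tB'+|\nu|\bar q_t .
\]
Then $\nu A_t\sim|\nu|\bar q_t$. Also $A_tN=NA_{t+1}$, because $D_tN=ND_{t+1}$ and $B'N=NB'$.

Suppose that $\nu$ is $t$-near. Then $(\nu D_t)(E)\le|\nu|\bar q_t(E)$ for every $E$, so $\nu D_tB'\le|\nu|\bar q_t$. Thus $\nu A_t$ and $\nu$ both dominate $\nu D_t$, and they have the same mass. It follows that
\begin{equation}\label{eq:proj}
\nu A_t\ge0,\qquad \|\nu A_t-\nu\|\le2\sum_E\frac{\delta\,\nu(E)}{\bar q_t(E)+\delta}\le2|L|\delta|\nu| .
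\end{equation}

Consider a history at the start of a stage $t\le T$. The belief $q_t$ is $t$-near. Let $(\nu_j)$ be its split under $\tau$, and let $J_0$ be the set of $j$ for which $\nu_j$ is not $t$-near. The conditional probability that $T=t$ is $\eta_t=\sum_{j\in J_0}|\nu_j|$. Put
\[
\hat\nu_j=\nu_jA_t\quad(j\notin J_0),\qquad \hat\nu_j=|\nu_j|\bar q_t\quad(j\in J_0),\qquad \hat q_t=\sum_j\hat\nu_j .
\]
Both $\hat q_t$ and $q_tA_t$ are probability measures with the cell masses of $\bar q_t$, and $q_tA_t-\hat q_t=\sum_{j\in J_0}(\nu_jD_t-\nu_jD_tB')$. Together with \eqref{eq:proj}, this gives
\begin{equation}\label{eq:errors}
\|q_tA_t-\hat q_t\|\le2\eta_t,\qquad \sum_j\|\hat\nu_j-\nu_j\|\le2|L|\delta+2\eta_t .
\end{equation}

\medskip\noindent\textbf{Step 2: A reply taken from the discounted game.}
Let $\sigma^\lambda$ use, at each stage $t\le T$, a split $\mu$ of $p_t$ that attains the maximum in \eqref{eq:rec} at $(p_t,\hat q_t)$. After $T$ it plays a fixed action. Put $Y_t=W_\lambda(p_t,q_tA_t)$ for $t\le T$, and $Y_{T+1}=W_\lambda(p_{T+1},\bar q_{T+1})$. Write $\E_t$ for expectation given the actions before stage $t$. Since $A_tN=NA_{t+1}$, on $\{t\le T\}$ we have
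\[
\sum_{i,j}W_\lambda(\mu_iM,\hat\nu_jN)=\E_tY_{t+1}.
\]
By Lemma~\ref{lem:fade}, \eqref{eq:rec}, and \eqref{eq:errors},
\begin{align*}
Y_t&\le2\kappa\eta_t+G(\mu,\hat\nu)+(1-\lambda)\E_tY_{t+1}\\
&\le\E_t\big[g_t+(1-\lambda)Y_{t+1}\big]+2|L|\delta+(2\kappa+2)\eta_t .
\end{align*}
Fix $m$ and let $S=T\wedge m$. We have $\E\sum_{t\le S}\eta_t=\prob(T\le m)\le1$. Summing over $t\le S$ therefore gives
\begin{equation}\label{eq:sum}
Y_1-\E Y_{S+1}\le\E\sum_{t\le S}\big(g_t-\lambda Y_{t+1}+2|L|\delta\big)+2\kappa+2 .
\end{equation}

\medskip\noindent\textbf{Step 3: The boundary terms.}
Let $X_t=p_tBM^{(d-1)(t-1)}$. This is a martingale, because $\E_tp_{t+1}=p_tM$ and $BM^d=B$. If $t'\in\{0,\dots,d-1\}$ is the remainder of $t-1$ modulo $d$, then $p_t\sim X_tM^{t'}$ and $\bar q_t\sim qN^{t'}$. Lemma~\ref{lem:fade} and \eqref{eq:shift} imply
\[
|Y_t-W_\lambda(X_t,q)|\le\kappa_1:=4\kappa+2d\qquad(t\le T+1).
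\]
Set $C_1=2\kappa+2+2\kappa_1$. Concavity of $v_\lambda$ and \eqref{eq:sum} yield
\begin{equation}\label{eq:key}
\begin{split}
0&\le\frac{v_\lambda(X_1,q)-\E v_\lambda(X_{S+1},q)}{\lambda}\\
&\le\E\sum_{t\le S}\big(g_t-v_\lambda(X_{t+1},q)+2|L|\delta\big)+C_1+\lambda m\kappa_1 .
\end{split}
\end{equation}

\medskip\noindent\textbf{Step 4: Passing to the limit.}
Let $\lambda\to0$ along the sequence that defines $v$. Along a subsequence, $\sigma^\lambda$ converges at every history of actions and every current state to a strategy $\sigma$, which does not depend on $m$.

Each expectation in \eqref{eq:key} converges to its counterpart for $\sigma$ and $v$. Indeed, $S$ is a fixed bounded function of the actions. For each history $H$ of $t$ stages, the measure $\prob(H,\,k_{t+1}=\cdot)$ is continuous in Player 1's strategy. By homogeneity, the contribution of $H$ to $\E v_\lambda(X_{t+1},q)$ is $v_\lambda(\cdot,q)$ evaluated at a fixed linear image of this measure.

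For fixed $m$, the right side of \eqref{eq:key} is bounded. Multiplying by $\lambda$ shows that $\E_\sigma v(X_{S+1},q)=v(p,q)$. Also $\E_\sigma X_{S+1}=pB\sim p$. By rigidity, $X_{S+1}\sim p$ almost surely. As $m$ is arbitrary, this proves (a). In particular $v(X_{t+1},q)=v(p,q)$ for $t\le S$. The right side of \eqref{eq:key} is nonnegative, and its limit gives (b).\qed

\subsection{Proof of Lemma~\ref{lem:reply}}\label{app:3}

Spells begin at random stages $1=t_1<t_2<\cdots$. At the start of a spell, Player 1 uses his current state to draw a signal whose posterior is the random belief of Lemma~\ref{lem:rigid}. This is possible by the splitting lemma of Aumann and Maschler (1995). He then follows the strategy of Lemma~\ref{lem:spell}, for the new beliefs and the continuation of $\tau$, until that spell ends. We include the signals in the history, although $\tau$ does not use them. The belief $p_t$ is taken after any signal drawn at stage $t$.

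We first show that $\E v(p_t,q_t)\ge v(p,q)$ for all $t$. The signals leave this expectation unchanged. By Lemma~\ref{lem:spell}(a), the action at stage $t$ leads to a belief with the cell masses of $p_tM$. By convexity, $\E_tv(p_tM,q_{t+1})\ge v(p_tM,q_tN)=v(p_t,q_t)$. The claim follows by induction.

If stage $t$ lies in the spell that begins at $t_i$, then $p_t\sim p_{t_i}M^{t-t_i}$. Moreover, the cell masses of $q_t$ and $q_{t_i}N^{t-t_i}$ differ by at most $2|L|\delta$ in norm. Hence $v(p_{t_i},q_{t_i})\ge v(p_t,q_t)-2|L|\delta$. Apply Lemma~\ref{lem:spell}(b) to each spell with $t_i\le n$, conditionally on its start and with $m=n-t_i+1$. We obtain
\[
\E\sum_{t\le n}g_t\ge n\big(v(p,q)-4|L|\delta\big)-C_1\,\E\#\{i:t_i\le n\}.
\]

It remains to count the spells. The cell masses of $q_tN^{(d-1)(t-1)}$ form a martingale in a simplex. Between $t_i$ and $t_{i+1}$ it moves by more than $\delta$ in Euclidean norm. Its increments between the stopping times $t_i\wedge n$ are orthogonal, and their expected squared norms sum to at most $1$. So the expected number of spells is at most $1+\delta^{-2}$. If $L$ is a single cell, the first spell never ends.\qed

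\subsection{Proofs of Lemmas~\ref{lem:sound} and~\ref{lem:complete}}\label{app:4}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Fix a strategy of Player 1. Put $u_0=0$ and $X_t=P(u_t-\omega_t)$ for $t\ge0$. Player 2 plays $u'_t=u_{t-1}$. For each $(a,u)$ he chooses $o_t(a,u)$ to minimize the expectation of $f_{a,o}(\theta,X_{t-1},X_t)$ over $o\in O$, given the past actions and $(a_t,u_t)=(a,u)$. This defines a pure strategy by induction on $t$.

Let $z_t$, $\tilde x_{t-1}$, and $x_t$ be the expectations of $\theta$, $X_{t-1}$, and $X_t$ given the actions at stages $1,\dots,t$. The terms of \eqref{eq:payoff} that contain $\Lambda$ telescope, and the functions $f_{a,o}$ are affine. Therefore
\begin{equation}\label{eq:reduced}
\E\sum_{t\le n}g_t\le\Lambda+\E\sum_{t\le n}F_{a_t}(z_t,\tilde x_{t-1},x_t).
\end{equation}

Fix $\delta\in(0,1)$. Let $\zeta_1=z_1$. For $t\ge2$, let $\zeta_t=\zeta_{t-1}$ if $z_t$ is within Euclidean distance $\delta$ of $\zeta_{t-1}$, and $\zeta_t=z_t$ otherwise. As in Section~\ref{app:3}, the expected number of changes of $\zeta_t$ is at most $\delta^{-2}$. For each $z$ fix a certificate that vanishes at $0$, and let $h_t$ be the one at $\zeta_t$. There is a constant $C_2$ that bounds all these certificates on $\mathcal S$ and is a Euclidean Lipschitz constant of every $F_a$ in $z$. By \eqref{eq:cert}, and because $h_t$ is $2$-Lipschitz,
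\[
F_{a_t}(z_t,\tilde x_{t-1},x_t)\le C_2\delta+h_t(\tilde x_{t-1})-h_t(x_t).
\]
For $t\ge2$, the expectation of $\tilde x_{t-1}$ given the actions before stage $t$ is $x_{t-1}$. By Jensen's inequality for $h_{t-1}$,
\[
\E h_t(\tilde x_{t-1})\le\E h_{t-1}(x_{t-1})+2C_2\,\prob(\zeta_t\ne\zeta_{t-1}).
\]
Substituting in \eqref{eq:reduced} gives $nv_n(p)\le\Lambda+C_2(n\delta+2+2\delta^{-2})$. Divide by $n$, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Let $(\mathcal G_t)$ be the filtration of the plan. The probability space is finite, so $z_t$ is eventually equal to some $z_\infty$. Couple $\theta$ with the plan by letting its conditional law be the barycentric coordinates of $z_\infty$ in $Z$. Then $\theta$ is uniform on $\Theta$, and $\E[\theta\mid\mathcal G_t]=z_t$. Player 1 realizes this coupling by drawing the outcome of the plan from its conditional law given $\theta$.

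Given this outcome, he independently draws symbols $\chi_t\in\{1,\dots,7\}$ according to the barycentric coordinates of $x_t$ in $\mathcal S$. At stage $t$ he plays $a_t$ and $u_t=\omega_t+\chi_t$. The last term of \eqref{eq:payoff} is then zero. Because the keys are independent and uniform, the sequence $(u_t)$ is independent of $\theta$, the plan, and $(\chi_t)$, taken together.

Fix $t\ge2$, and condition on $\mathcal G_t$, on $u_1,\dots,u_t$, and on Player 2's private randomization. Both actions at stage $t$ are then determined. The mean of $\theta$ is $z_t$, and $\chi_{t-1},\chi_t$ retain the laws given by $x_{t-1},x_t$.

If $u'_t=u_{t-1}$, then $u'_t-\omega_{t-1}=\chi_{t-1}$. The expected payoff is $f_{a_t,o}(z_t,x_{t-1},x_t)$ for some $o$, which is at least $F_{a_t}(z_t,x_{t-1},x_t)$. If $u'_t\ne u_{t-1}$, the event $\{u'_t=\omega_{t-1}\}=\{\chi_{t-1}=u_{t-1}-u'_t\}$ has probability at least $\rho$. The expected payoff is then at least $\rho\Lambda-\Phi=\Phi\ge F_{a_t}(z_t,x_{t-1},x_t)$. Finally, $F_{a_t}(z_t,x_{t-1},x_t)=R_{a_t}(z_t,x_{t-1})$ by the definition of a plan.
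\end{proof}

\subsection{Proof of Lemma~\ref{lem:cert}}\label{app:5}

If $\varphi=0$, take $h(x)=-b^+$. For a step or a trade, the left side of \eqref{eq:cert} is at most $-2b^+$, so $h$ is a certificate.

Assume now that $\varphi>0$. Choose an integer $r\ge0$ with $|r-2\alpha/\varphi|\le1/2$, and put $\beta=1/(r+1)$ and $\gamma=\beta\varphi/8$.

\medskip\noindent\textbf{Step 1: The clock.}
For $k=0,\dots,r+1$, let $\bar c_k=-\alpha+k\varphi$ and
\[
H_k(c,m)=\beta\Big(m-\frac{c^2}{2\varphi}+\frac{(c-\bar c_k)^2}{2\varphi}\Big).
\]
This function is affine. Its coefficients are $\beta$ and $-\beta\bar c_k/\varphi$. Both lie in $[-1,1]$, because $0\le\alpha/\varphi\le r+1$. A step leaves $m-c^2/(2\varphi)$ unchanged, so
\begin{equation}\label{eq:c1}
H_{k+1}(c+\varphi,m+c+\varphi/2)=H_k(c,m)\qquad(k\le r).
\end{equation}
Since $\bar c_{r+1}\ge\alpha+\varphi/2$,
\begin{equation}\label{eq:c2}
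H_{r+1}(c+\varphi,m+c+\varphi/2)-H_{r+1}(c,m)=\beta(c+\varphi/2-\bar c_{r+1})\le(c-\alpha)^+ .
\end{equation}
Finally, $H_k(\alpha,m)-H_0(-\alpha,m)=4\gamma(2\alpha/\varphi-k)^2\ge\gamma|r-k|$, because $(2j-1)^2\ge j$ for integers $j\ge1$. Hence
\begin{equation}\label{eq:c3}
H_0(-\alpha,m)\le H_k(c,m)+|c-\alpha|-\gamma|r-k|\qquad(k\le r+1).
\end{equation}

\medskip\noindent\textbf{Step 2: Sufficient conditions.}
Let $\Pi'=\Pi-(c-\alpha)^+$. Suppose that $\pi\in[-1,1]$, and that $\psi_0,\dots,\psi_r$ are concave $2$-Lipschitz functions of $(y,b,e)$ such that, for $\epsilon\in\{0,1\}$:
\begin{itemize}
\item[(i)] $\psi_{k+1}\big(\epsilon+(1-2\epsilon)y/2,\,2b,\,2e+2b\big)\le\psi_k(y,b,e)+2\Pi'$ for $k<r$;
\item[(ii)] $\psi_k\ge-\gamma\max(1,r-k)-2\Pi'$ for $k\le r$;
\item[(iii)] $\psi_r\ge-2|y-s|-2\Pi'$;
\item[(iv)] $w+(2\epsilon-1)\pi w+\psi_0(\epsilon,w,w)\le0$.
\end{itemize}
Put $\psi_{r+1}=-\gamma$ and
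\[
h_k=\pi\xi+H_k+\psi_k,\qquad h=\min_{0\le k\le r+1}h_k .
\]
The function $h$ is concave and $2$-Lipschitz. To prove \eqref{eq:cert}, it suffices to find, for each $k$ and $a$, an index $k'$ with $R_a+h_{k'}(U_a)\le h_k$.

For idle, take $k'=k$. For a step, take $k'=\min(k+1,r+1)$. The inequality follows from \eqref{eq:c1} and (i) if $k<r$, from \eqref{eq:c1} and (ii) if $k=r$, and from \eqref{eq:c2} if $k=r+1$. For a trade, take $k'=0$. By (iv) and \eqref{eq:c3},
\[
R_a+h_0(U_a)\le\pi\xi+H_k(c,m)-\gamma|r-k|-2\Pi'-2|y-s| .
\]
The right side is at most $h_k$. This follows from (ii) if $k<r$, from (iii) if $k=r$, and from $\psi_{r+1}=-\gamma$ if $k=r+1$.

\medskip\noindent\textbf{Step 3: Small trades.}
Suppose that $(r+1)2^rw\le\varphi/16$. Equivalently, $2^{r+1}w\le\gamma$, and we note that $\gamma\le1/8$. Let $Q(y)=1-|2y-1|$ be the tent map. It is $2$-Lipschitz on $\R$ and maps $[0,1]$ to itself. Define
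\[
y_k=Q^{r-k}(s),\qquad \psi_k=-2^{k+1}w\,|y-y_k|,\qquad \pi=1-2y_0 .
\]
Conditions (ii) and (iii) hold because $y_k\in[0,1]$ and $y_r=s$. Direct substitution shows that (iv) holds with equality. For (i), let $y'\in\{y/2,\,1-y/2\}$. Then $Q(y')=y-2(y-1)^+$ and $Q(y_{k+1})=y_k$, so
\[
2|y'-y_{k+1}|\ge|y-y_k|-2\dist(y,[0,1]).
\]
Multiplying by $-2^{k+1}w$ gives (i).

\medskip\noindent\textbf{Step 4: Large trades.}
Suppose that $(r+1)2^rw>\varphi/16$. Take $\pi=0$ and
\[
\psi_k=-2^{1-r}\beta\Big(2^{r-k}\big(e+(r-k)b\big)-\frac{\varphi}{32}\Big)^+ .
\]
These functions are concave and $2$-Lipschitz. The left side of (i) equals $\psi_k(y,b,e)$, and (iii) is immediate. Condition (ii) follows from
\[
\psi_k\ge-2\beta\big(e^++(r-k)b^+\big)\ge-\gamma\,\frac{1+r-k}{2}-2\Pi' .
\]
Finally, $(r+1)2^rw-\varphi/32\ge(r+1)2^{r-1}w$. Hence $\psi_0(\epsilon,w,w)\le-w$, which is (iv).\qed

\subsection{Proof of Lemma~\ref{lem:plan}}\label{app:6}

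Set
\[
\alpha=\frac1{2r},\qquad\varphi=\frac1{r^2},\qquad w=\frac1{32r^2(r+1)2^r}.
\]
Then $(s,\alpha,\varphi,w)\in Z$ for all $s\in[0,\frac12]$. With probability $1/5$, let $z_1=z^*:=(\frac14,\alpha,\varphi,w)$. Otherwise let $z_1=\frac14((1,1,1,1)-z^*)\in Z$, keep $z_t$ constant, and idle forever. The mean of $z_1$ is as required. In both cases take $a_1=\mathrm{idle}$ and $x_1=(\frac14,\alpha,0,0,0,0)$. We now describe the plan on $\{z_1=z^*\}$. Only the coordinate $s$ will move, and it will stay on the grid $2^{-r}\Z$.

\medskip\noindent\textbf{Runs.}
By induction on $r$, the value of $Q^r$ at a point $j2^{-r}\in[0,1]$ is $0$ for even $j$ and $1$ for odd $j$. A \emph{run to $s$} consists of $\mathrm{trade}_\epsilon$ with $\epsilon=Q^r(s)$, followed by $r$ steps. The two steps apply the two inverse branches of $Q$ to $y$. So they can be chosen to give $y=Q^{r-k}(s)$ after $k$ steps. If $m=0$ at the trade, then after $k\le r$ steps
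\[
c=-\alpha+k\varphi\le\alpha,\qquad m=\frac{c^2-\alpha^2}{2\varphi}\in[-\tfrac18,0],\qquad
b=2^kw\le e=(k+1)2^kw\le\frac{\varphi}{32}.
\]
Thus $\Pi=0$ throughout, and the run ends with $y=s$, $c=\alpha$, and $m=0$. The steps earn $0$. The next trade earns exactly $w$, provided $s$ has not yet changed. By the choice of $x_1$, the first trade also earns $w$.

\medskip\noindent\textbf{Phases.}
Phase $i$ consists of $1/w$ runs to a grid point $s_i$. Phase 1 starts at stage 2, with $s_1=1/4$. If $s_i\in\{0,\frac12\}$ or $i=4^r/32$, the plan idles forever after phase $i$. Otherwise phase $i+1$ follows, with $s_{i+1}=s_i\pm2^{-r}$ determined by a fair coin.

The coin is tossed, and the coordinate $s$ is updated, at the second stage of phase $i+1$. The plan is adapted, because the opening trade of that phase depends only on the parity of $2^rs_{i+1}$, which is known in advance. This trade is evaluated at $s_i$ and therefore earns $w$. The process $(z_t)$ is a martingale.

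Each phase lasts $(r+1)/w$ stages and earns exactly $1$. The parity of $2^rs_i$ alternates, starting with even. Hence $\xi$ moves from $0$ to $-1$ in odd phases and back to $0$ in even phases, and all registers stay in $[-1,1]$.

The final value of $s$ has variance at most $4^{-r}\cdot4^r/32=1/32$. By Chebyshev's inequality, it lies in $\{0,\frac12\}$ with probability at most $1/2$. So with unconditional probability at least $1/10$, all $4^r/32$ phases are performed. They end at stage $1+(4^r/32)(r+1)/w=n_r$. The expected total reward is therefore at least $4^r/320$.\qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Aumann, R. J., and M. Maschler (1995). \emph{Repeated Games with Incomplete Information}. MIT Press.
\item Dekel, O., J. Ding, T. Koren, and Y. Peres (2014). Bandits with switching costs: $T^{2/3}$ regret. \emph{Proceedings of STOC 2014}. arXiv:1310.2997.
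\item Gensbittel, F., and J. Renault (2015). The value of Markov chain games with incomplete information on both sides. \emph{Mathematics of Operations Research} 40, 820--841.
\item H\"orner, J., D. Rosenberg, E. Solan, and N. Vieille (2010). On a Markov game with one-sided information. \emph{Operations Research} 58, 1107--1115.
\item Mertens, J.-F. (1998). The speed of convergence in repeated games with incomplete information on one side. \emph{International Journal of Game Theory} 27, 343--357.
\item Mertens, J.-F., S. Sorin, and S. Zamir (2015). \emph{Repeated Games}. Cambridge University Press.
\item Mertens, J.-F., and S. Zamir (1971). The value of two-person zero-sum repeated games with lack of information on both sides. \emph{International Journal of Game Theory} 1, 39--64.
\item Neyman, A. (2008). Existence of optimal strategies in Markov games with incomplete information. \emph{International Journal of Game Theory} 37, 581--596.
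\item Renault, J. (2006). The value of Markov chain games with lack of information on one side. \emph{Mathematics of Operations Research} 31, 490--512.
\item Rosenberg, D., and S. Sorin (2001). An operator approach to zero-sum repeated games. \emph{Israel Journal of Mathematics} 121, 221--246.
\item Shaiderman, D. (2025). On the monotonicity and rate of convergence of the Markovian persuasion value. arXiv:2512.06794.
\item Shannon, C. E. (1949). Communication theory of secrecy systems. \emph{Bell System Technical Journal} 28, 656--715.
\item Zamir, S. (1971). On the relation between finitely and infinitely repeated games with incomplete information. \emph{International Journal of Game Theory} 1, 179--198.
\item Zamir, S. (1973). On repeated games with general information function. \emph{International Journal of Game Theory} 2, 215--229.
\item Ziliotto, B. (2016). A Tauberian theorem for nonexpansive operators and applications to zero-sum stochastic games. \emph{Mathematics of Operations Research} 41, 1522--1534.
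\end{list}

\end{document}
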